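\documentclass[onecolumn,preprint,nofootinbib,amsmath,amssymb,prd]{revtex4-1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\title{Linearization of warped $f(R)$ theories beyond the curvature gauge: counting the tachyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar perturbations of five-dimensional flat $f(R)$ branes that localize gravity are studied for any $f$ with $f_R>0$ and $f_{RR}\neq0$, and for any number of bulk scalar fields. Using a quadratic action that is regular along the whole extra dimension, we prove an exact formula for the number of tachyons. In pure $f(R)$ gravity there is one tachyon for each extremum of the scalar curvature, and an extremum always exists. Every regular pure geometric brane is therefore unstable. This reverses the conclusion drawn earlier from the curvature gauge, in which none of these tachyons can be represented. In the presence of matter, $f_{RR}<0$ always leads to instability, while a kink is stable if $f_{RR}$ is positive and obeys an explicit bound. In the known analytic family of $R+\alpha R^2$ branes, all members with $\alpha>0$ are stable and all members with $\alpha<0$ are unstable.
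\end{abstract}

\maketitle

\section{Introduction}

$f(R)$ gravity adds a single scalar degree of freedom to general relativity~\cite{SotiriouFaraoni,DeFeliceTsujikawa}. In five dimensions this scalar can help to build a thick brane, that is, a smooth warped space on which four-dimensional gravity is localized~\cite{RS,Gremm,DeWolfe,Csaki}. Such branes have been found both with a background kink~\cite{LiuZhongZhaoLi,Bazeia,Xu} and without any matter~\cite{LiuLuWang,ZL2016,Wang}. Their tensor modes contain no tachyon when $f_R\equiv df/dR>0$~\cite{ZLY2011}, and the tensor spectrum is still being studied in detail~\cite{QNM,Pan}. Whether the branes are stable is decided in the scalar sector.

For pure $f(R)$ gravity, Zhong and Liu derived the quadratic action of the scalar normal mode in the Einstein frame~\cite{ZL2016}, and then in the higher-order frame by imposing the curvature gauge $\delta R=0$~\cite{ZL2017}. Their result is
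\begin{equation}
\label{old}
\delta^{(2)}S_{\rm s}=\int d^5x\,\cG\Big(\square\cG+\cG''-\frac{\theta''}{\theta}\cG\Big),\qquad
\theta=\frac{a^{3/2}f_R'}{\sqrt{3f_R}\,\big(\frac{a'}{a}+\frac{f_R'}{3f_R}\big)},
\end{equation}
where $a(r)$ is the warp factor, a prime denotes $d/dr$, and $\square=\eta^{\mu\nu}\partial_\mu\partial_\nu$. Because the operator in Eq.~\eqref{old} factorizes, it was concluded that every pure geometric brane with $f_R>0$ is stable~\cite{ZL2016,ZYL2017}. The factorization, however, is singular at the zeros and poles of $\theta$. Such points can matter: for a single scalar field in Einstein gravity, on a compact dimension bounded by thin branes, Lesgourgues and Sorbo showed that a stationary point of the scalar produces at least one tachyon~\cite{LS}.

Less is known when matter is present. Aybat and George wrote the perturbations of several canonical scalars in Einstein gravity as a regular Schr\"odinger system with a constraint, and excluded tachyons when there is a superpotential~\cite{AG}. George conjectured a nodal rule for counting the tachyons~\cite{George}. Chen, Gu and Liu extended the analysis to curved field spaces, and thus to $f(R)$ branes~\cite{CGL}. Their equations are singular on the brane, and they noted that part of the nodal argument lacks a rigorous theorem. They found numerically that one solution of $R+\alpha R^2$ gravity is stable.

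The aim of this paper is to count the tachyons exactly, for any $f$ and any number of scalar fields, without assuming a reflection symmetry or a superpotential. The count shows that the stability claimed for pure geometric branes does not hold. It also gives stability criteria that are written directly in terms of $a$, $f$ and the matter profile.

We describe the backgrounds in the next section and linearize the field equations in Sec.~\ref{secLin}. The counting formula is proved in Sec.~\ref{secCount}. It is applied to pure geometric branes in Sec.~\ref{secPure} and to branes with matter in Sec.~\ref{secMatter}. In Sec.~\ref{secGauge} we explain why the curvature gauge misses the tachyons, and Sec.~\ref{secSum} is a summary.

\section{$f(R)$ warped spaces with arbitrary scalar matter}
\label{secBack}

We consider $N\geq0$ scalar fields with the action
\begin{equation}
\label{action}
S=\int d^5x\sqrt{-g}\Big[\frac12f(R)-\frac12\sum_{i=1}^N\partial_M\phi_i\partial^M\phi_i-V(\phi)\Big],
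\end{equation}
where $f$ and $V$ are smooth. The background is $ds^2=a^2(r)\eta_{MN}dx^Mdx^N$ and $\phi_i=\phi_i(r)$. In terms of
\begin{equation}
H=\frac{a'}{a},\qquad \epsilon=H'-H^2,\qquad \ell=\frac{f_R'}{f_R},\qquad v^2=\frac{1}{f_R}\sum_i\phi_i'^2,
\end{equation}
the scalar curvature and the difference of the two gravitational equations read
\begin{equation}
\label{bgJ}
a^2R=-8\epsilon-20H^2,\qquad \ell'=-3\epsilon+2H\ell-\ell^2-v^2 .
\end{equation}

We call a smooth solution on $-\infty<r<\infty$ a \emph{regular brane} if
\begin{enumerate}
\item[(i)] $\inf f_R>0$, and $f_{RR}\neq0$ at every finite $r$;
\item[(ii)] the graviton zero mode $\lambda=a^{3/2}f_R^{1/2}$ is square integrable;
\item[(iii)] $H$, $\epsilon$, $\ell$, $v$, $a^2V_i$, $a^2V_{ij}$ and $a^2f_R/f_{RR}$ tend to zero as $|r|\to\infty$.
\end{enumerate}
Subscripts on $V$ denote derivatives with respect to $\phi_i$. Condition (iii) is mild. In the proper coordinate $dy=a\,dr$, each function in it is a positive power of $a$ times a local quantity, and it suffices that these quantities stay bounded, as they do on the usual asymptotically anti-de Sitter (AdS) branes. All backgrounds below are regular branes.

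It is convenient to introduce the variables
\begin{equation}
\label{map}
\tilde g_{MN}=f_R^{2/3}g_{MN},\qquad \Phi=(\zeta,\phi_i),\qquad \zeta=\frac{2}{\sqrt3}\ln f_R .
\end{equation}
Under condition (i), the fourth-order equations of \eqref{action} are equivalent to those of the Lagrangian $\frac12\tilde R-\frac12|\partial\Phi|^2-W$~\cite{BarrowCotsakis,Maeda,CGL}, where
\begin{equation}
|d\Phi|^2=d\zeta^2+e^{-\sqrt3\zeta/2}\sum_id\phi_i^2,\qquad
W=f_R^{-5/3}\Big[V+\frac12(Rf_R-f)\Big].
\end{equation}
The field space has constant curvature $-3/16$. A dot denotes its inner product, and $D$ its covariant derivative along $r$. We use Eq.~\eqref{map} only as an invertible change of variables, so every solution found below is a solution in the higher-order frame.

Let
\begin{equation}
b=af_R^{1/3}=\lambda^{2/3},\qquad \cH=\frac{b'}{b}=H+\frac\ell3,\qquad u=\Phi',\qquad u^2=\frac43\ell^2+v^2 .
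\end{equation}
The background equations become
\begin{equation}
\label{bg}
3(\cH^2-\cH')=u^2,\qquad b^2W=\frac12u^2-6\cH^2,\qquad Du+3\cH u=b^2\nabla W .
\end{equation}
We also define the symmetric matrix
\begin{equation}
\label{Mdef}
M=b^2\nabla\nabla W+\frac{3}{16}\big(u^2-u\otimes u\big).
\end{equation}
Differentiating the last of Eqs.~\eqref{bg} gives
\begin{equation}
\label{Mu}
Mu=D^2u+\cH Du+(3\cH'-6\cH^2)u .
\end{equation}

In the orthonormal frame $e_0=\partial_\zeta$, $e_i=f_R^{1/2}\partial_{\phi_i}$, one has $u_0=2\ell/\sqrt3$, $u_i=\phi_i'/\sqrt{f_R}$ and $De_0=-\frac{\sqrt3}{4}\sum_iu_ie_i$. The derivatives of $W$ are
\begin{align}
b^2W_{;0}&=u_0'+\tfrac{\sqrt3}{4}v^2+3\cH u_0,\qquad b^2W_{;i}=a^2f_R^{-1/2}V_i,\nonumber\\
W_{;0i}&=-\tfrac{7\sqrt3}{12}W_{;i},\qquad b^2W_{;ij}=a^2V_{ij}-\tfrac{\sqrt3}{4}b^2W_{;0}\delta_{ij},\nonumber\\
b^2W_{;00}&=\frac{3a^2f_R}{8f_{RR}}-\frac78a^2R+\frac{25}{12}b^2W
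=\frac{3a^2f_R}{8f_{RR}}+7\epsilon+5H^2-\frac{25}{3}H\ell+\frac{25}{24}v^2 .
\label{W00}
\end{align}
Hence $\cH$, $\cH'$, $u$, $Du$ and $M$ all vanish at infinity.

Two general properties of the background will be needed. First, $K\equiv\cH/b=-(1/b)'$ obeys
\begin{equation}
\label{K}
K'=-\frac{u^2}{3b}\leq0,
\end{equation}
so $1/b$ is convex. Since $b^3$ is integrable, $K$ must be positive far to the left and negative far to the right. Thus $b$, and with it $a$, falls at least as fast as $1/|r|$.

Second, consider the zeros of $u$, that is, the points where $R'=\phi_1'=\dots=\phi_N'=0$. We call them \emph{turning points}. If $Du$ also vanished at such a point, then $\nabla W=0$ there, and uniqueness for the last of Eqs.~\eqref{bg} would make $\Phi$ constant. Then $1/b$ would be linear, which is impossible. The zeros are therefore simple, and we can write
\begin{equation}
u=\mu e,\qquad \omega\equiv De,\qquad e\cdot\omega=0,
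\end{equation}
with a smooth unit vector $e$ and a smooth function $\mu$ that changes sign at each turning point. At a turning point $Du=\mu'e$ and $D^2u=\mu''e+2\mu'\omega$, while Eq.~\eqref{Mu} gives $D^2u=-\cH Du$. So $\omega$ vanishes there, and $\omega/\mu$ is smooth everywhere.

\section{A regular quadratic action for the scalar perturbations}
\label{secLin}

Scalar matter does not change the form of the tensor and vector equations, which have no tachyons~\cite{Giovannini,ZLY2011,CGL}. We therefore consider scalar modes proportional to $e^{ip\cdot x}$, with $\square=m^2=-p^2$. For $m^2\neq0$ the longitudinal gauge fixes the coordinates completely, and no division by a background quantity is needed to reach it. In this gauge
\begin{equation}
d\tilde s^2=e^{2X}\eta_{\mu\nu}dx^\mu dx^\nu+e^{2Y}dr^2,\qquad X=\ln b+\Psi,\qquad Y=\ln b+\Xi ,
\end{equation}
and we write $q=\delta\Phi$. Through first order the field equations are
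\begin{align}
(\partial_\mu\partial_\nu-\eta_{\mu\nu}\square)(2\Psi+\Xi)&=\eta_{\mu\nu}\big(3X''-3X'Y'+6X'^2+\tfrac12|\Phi'|^2+e^{2Y}W\big),\label{f1}\\
\partial_\mu\big[3(\Psi'-\cH\Xi)+u\cdot q\big]&=0,\label{f2}\\
3\square\Psi+6X'^2-\tfrac12|\Phi'|^2+e^{2Y}W&=0,\label{f3}\\
D\Phi'+(4X'-Y')\Phi'+\square q&=e^{2Y}\nabla W .\label{f4}
\end{align}
The traceless part of Eq.~\eqref{f1} gives $\Xi=-2\Psi$. The perturbation $\delta g_{MN}=a^2h_{MN}$ of the original metric is then
\begin{equation}
\label{back}
h_{\mu\nu}=A\eta_{\mu\nu},\qquad A=2\Psi-\frac{q_0}{\sqrt3},\qquad h_{rr}=-4\Psi-\frac{q_0}{\sqrt3},\qquad
\delta R=\frac{\sqrt3f_R}{2f_{RR}}q_0 .
\end{equation}

Let us define
\begin{align}
\cC&=3(\Psi'+2\cH\Psi)+u\cdot q,\qquad \Gamma=u\cdot Dq-Du\cdot q+\cH u\cdot q,\\
E_\Psi&=\Psi''+3\cH\Psi'+(\square+4\cH')\Psi+\tfrac23Du\cdot q,\\
E_q&=D^2q+3\cH Dq+(\square-M)q-2(u\cdot q)u+4\Psi Du .
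\end{align}
With the help of Eq.~\eqref{bg}, the linear parts of Eqs.~\eqref{f1}--\eqref{f4} become, in the same order,
\begin{gather}
\cC'+3\cH\cC=0,\qquad \cC=0,\nonumber\\
3\square\Psi-2u^2\Psi-\Gamma+4\cH\cC\equiv3E_\Psi-\cC'+3\cH\cC=0,\qquad E_q+2\cC u=0 .
\label{lin}
\end{gather}
The full linearized system is thus $E_\Psi=E_q=\cC=0$. For a flat field space this is the system of Aybat and George~\cite{AG}. The equations $E_\Psi=E_q=0$ for $Z=(\Psi,q)$ follow from the action
\begin{equation}
\label{new}
S_{\rm s}=\frac12\int d^4x\Big\{\int dr\,\lambda^2\big(6\Psi\square\Psi+q\cdot\square q\big)-Q[Z]\Big\},\qquad Q[Z]=\int dr\,I,
\end{equation}
where
\begin{equation}
I=\lambda^2\Big[6\Psi'^2+|Dq|^2-24\cH'\Psi^2-8\Psi\,Du\cdot q+q\cdot Mq+2(u\cdot q)^2\Big].
\end{equation}
Unlike Eq.~\eqref{old}, this action has smooth coefficients for all $r$.

Write its field equations as $\cL Z=m^2Z$, with the norm $\int dr\,\lambda^2(6\Psi^2+|q|^2)$. In a parallel frame and in the variables $\lambda(\sqrt6\Psi,q)$, $\cL$ is a Schr\"odinger operator whose symmetric matrix potential vanishes at infinity. Such an operator is self-adjoint, and its negative spectrum consists of eigenvalues. By the min-max principle, their number $\nu$ is the supremum of the dimensions of the spaces of smooth, compactly supported $Z$ on which $Q$ is negative definite~\cite{ReedSimon}. For $m^2<0$ every solution either grows or decays exponentially at each end, so there is no ambiguity in the boundary conditions.

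We must still check that these eigenfunctions obey the constraint. Equations~\eqref{bg} and \eqref{Mu} give, with $\mathcal O=\partial_r^2+3\cH\partial_r+3\cH'+\square$,
\begin{align}
u\cdot E_q&=\mathcal O(u\cdot q)-2(\partial_r+2\cH)(Du\cdot q)+2(u^2)'\Psi,\nonumber\\
3(\partial_r+2\cH)E_\Psi&=3\mathcal O(\Psi'+2\cH\Psi)+2(\partial_r+2\cH)(Du\cdot q)-2(u^2)'\Psi .
\end{align}
The sum shows that $\mathcal O\cC=0$ for any eigenfunction, as in Ref.~\cite{AG}. Both $\lambda\cC$ and its derivative are square integrable, so we may multiply by $\lambda^2\cC$ and integrate by parts:
\begin{equation}
\int dr\,\lambda^2(\cC'+3\cH\cC)^2=m^2\int dr\,\lambda^2\cC^2 .
\end{equation}
For $m^2<0$ this forces $\cC=0$. Therefore $\nu$ is exactly the number of physical tachyons. Each of them gives, through Eq.~\eqref{back}, a smooth perturbation that is localized in $r$ and grows as $e^{|m|t}$. We call the brane stable if $\nu=0$.

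\section{Turning points and the number of tachyons}
\label{secCount}

\subsection{The decomposition of the quadratic action}

We first separate the square of the constraint. With $P=M+\frac43u\otimes u$ and the first of Eqs.~\eqref{bg}, one finds
\begin{equation}
\label{step1}
I=\lambda^2\Big[\tfrac23\cC^2+4u^2\Psi^2+4\Psi\Gamma+|Dq|^2+q\cdot Pq\Big]+T_1',\qquad
T_1=-\lambda^2\big(12\cH\Psi^2+4\Psi\,u\cdot q\big).
\end{equation}
For $w=u/b$, Eq.~\eqref{Mu} takes the simple form $D(\lambda^2Dw)=\lambda^2Pw$. As in multifield cosmology~\cite{Gordon}, we split $q$ into parts along and normal to the trajectory,
\begin{equation}
q=\chi w+s,\qquad e\cdot s=0 .
\end{equation}
Using $s\cdot Dw=-w\cdot Ds=(\mu/b)\,\omega\cdot s$, we obtain, wherever $\chi$ is smooth,
\begin{align}
\Gamma&=\mu\Big(\frac{\mu\chi'}{b}-2\omega\cdot s\Big),\label{Gam}\\
\lambda^2\big(|Dq|^2+q\cdot Pq\big)&=\lambda^2\Big(\frac{\mu\chi'}{b}-2\omega\cdot s\Big)^2+I_\perp+T_2',\label{step2}
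\end{align}
where
\begin{equation}
I_\perp=\lambda^2\big[|Ds|^2+s\cdot Ms-4(\omega\cdot s)^2\big],\qquad
T_2=\lambda^2\big(\chi^2w+2\chi s\big)\cdot Dw .
\end{equation}
Combining these relations, with $T=T_1+T_2$, gives
\begin{equation}
\label{squares}
I=\lambda^2\Big(\frac23\cC^2+\cB^2\Big)+I_\perp+T',\qquad
\cB=\frac{\mu}{b}(\chi'+2b\Psi)-2\omega\cdot s .
\end{equation}

The form $Q_\perp[s]=\int dr\,I_\perp$ belongs to the $N\times N$ operator
\begin{equation}
\label{Lperp}
\cL_\perp=-\lambda^{-2}D_\perp\lambda^2D_\perp+M_\perp-3\,\omega\otimes\omega,
\end{equation}
where $\perp$ denotes projection normal to $e$. For $N=1$, $\cL_\perp s=0$ is the equation of the massless entropy mode in Ref.~\cite{CGL}. Let $\nu_\perp$ be the number of negative modes of $\cL_\perp$, defined from $Q_\perp$ with compactly supported $s$ in the same way as $\nu$ is obtained from $Q$. Let $\nu_0$ be the number of turning points.

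\subsection{An upper bound}

We may assume that $\nu_0$ is finite. Take a $d$-dimensional space of smooth, compactly supported $Z$ on which $Q$ is negative definite. Requiring $e\cdot q=0$ at every turning point leaves a subspace of dimension at least $d-\nu_0$. On this subspace $\chi=b\,e\cdot q/\mu$ is smooth, because the zeros of $\mu$ are simple. Equation~\eqref{squares} then gives
\begin{equation}
\label{ineq}
Q[Z]\geq Q_\perp[s].
\end{equation}
Hence the map $Z\mapsto s$ is injective on the subspace, and $Q_\perp$ is negative definite on its image. So $d-\nu_0\leq\nu_\perp$, which means that $\nu\leq\nu_0+\nu_\perp$.

\subsection{A matching lower bound}

We now construct configurations for which both squares in Eq.~\eqref{squares} vanish. Put $\Pi=\Psi-K\chi$. By Eq.~\eqref{K}, $\cC=3\Pi'+3K(\chi'+2b\Psi)$. Thus $\cB=\cC=0$ holds if
\begin{equation}
\label{first}
\Pi'=-2\cH j,\qquad (b^2\chi)'=2b^3(j-\Pi),
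\end{equation}
with $j=\omega\cdot s/\mu$. For $j=0$ these equations give the two known massless solutions~\cite{LS,STZ,George}.

Choose a smooth, compactly supported $s$, turning points $r_1,\dots,r_{d_0}$ and real numbers $\gamma_1,\dots,\gamma_{d_0}$, and take
\begin{equation}
j=\frac{\omega\cdot s}{\mu}+\sum_k\gamma_k\,\delta(r-r_k).
\end{equation}
We solve Eq.~\eqref{first} by
\begin{equation}
\label{sol}
\Pi=\Pi_--2\int_{-\infty}^r\cH j\,dr,\qquad \chi=\frac{2}{b^2}\int_{-\infty}^rb^3(j-\Pi)\,dr,
\end{equation}
and fix the constant $\Pi_-$ by $\int_{-\infty}^{\infty}b^3(j-\Pi)\,dr=0$. This has a unique solution because the graviton is normalizable. The result is a configuration $Z(s,\gamma)$ that is linear in $s$ and $\gamma$.

At $r_k$ the functions $\chi$ and $\Pi$ jump by $2b\gamma_k$ and $-2\cH\gamma_k$, so $\Psi=\Pi+K\chi$ is continuous. Since $w$ and $s\cdot Dw$ vanish at $r_k$, $q$ and $T$ are continuous too. The derivative $Dq$ jumps by $2\gamma_kDu$, which is nonzero if $\gamma_k\neq0$.

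Far from the brane $s=j=0$, and $\Pi$ takes constant values $\Pi_\pm$. There $b^3=(b^2)'/(2K)$, with $|K|$ growing outward and $b\to0$. Equation~\eqref{sol} therefore gives $|K\chi|\leq|\Pi_\pm|$, so $\chi$ and $\Psi$ are bounded. Moreover,
\begin{equation}
\lambda^2|q|^2=bu^2\chi^2\leq3\Pi_\pm^2\,b^2\,(1/K)',
\end{equation}
which is integrable because $1/K$ is monotonic and bounded in each tail. Hence $Z$ is normalizable. In the tails we also have $T=O(b)\to0$ and $I=T'$. All terms of $I$ without derivatives of $Z$ are integrable, so the non-negative remainder $\lambda^2(6\Psi'^2+|Dq|^2)$ is integrable as well. Thus $Z(s,\gamma)$ lies in the form domain of $\cL$, and integrating Eq.~\eqref{squares} between the $r_k$ gives
\begin{equation}
\label{equal}
Q[Z(s,\gamma)]=Q_\perp[s].
\end{equation}

Let $s$ range over a $d_1$-dimensional space on which $Q_\perp$ is negative definite, and suppose that $\nu<d_0+d_1$. Then for some $(s,\gamma)\neq0$, $Z(s,\gamma)$ is orthogonal to all the tachyons. Its spectral decomposition contains only $m^2\geq0$, while $Q[Z]\leq0$ by Eq.~\eqref{equal}. It follows that $Q[Z]=0$ and $\cL Z=0$. The first of these equations gives $s=0$. The second makes $Z$ smooth, so that all $\gamma_k=0$. This is a contradiction, and therefore $\nu\geq d_0+d_1$.

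The two bounds together prove the main result. \emph{For every regular brane, the number of tachyons is}
\begin{equation}
\label{main}
\nu=\nu_0+\nu_\perp ,
\end{equation}
where both sides may be infinite. The proof did not use the particular form of the field space or of $W$. It therefore also covers domain walls of any sigma model with a positive field-space metric in Einstein gravity, provided that $\lambda$ is normalizable and $\cH$, $u$, $Du$ and $M$ vanish at infinity.

\section{Pure geometric branes and their instability}
\label{secPure}

For $N=0$ there is no normal direction, so $\nu_\perp=0$. The turning points are the zeros of $R'$, and they are extrema of $R$ because they are simple. Equation~\eqref{main} becomes
\begin{equation}
\label{pure}
\nu=\text{number of extrema of }R(r).
\end{equation}

To see that this number cannot vanish, write the first of Eqs.~\eqref{bgJ} as
\begin{equation}
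\big(a^{3/2}\big)''=-\frac{3}{16}a^{7/2}R .
\end{equation}
Since $a\to0$ at both ends, $a$ has a maximum, and $R\geq0$ there. A positive concave function on a half-line cannot tend to zero at infinity, so $R$ is negative somewhere on each side of this point. Hence $R$ has a local maximum. We conclude that \emph{every regular brane of pure $f(R)$ gravity is unstable}, whatever the function $f$ and whether or not the brane is symmetric.

The two solutions of Ref.~\cite{ZL2016} have $a=\cosh^{-n}(ky)$, with $n=1$ and $n=20$. Both are regular branes, and $R=8nk^2-(20n^2+8n)k^2\tanh^2(ky)$ has a single extremum. Each of them therefore has exactly one tachyon.

As this contradicts earlier work, let us confirm it for $n=1$ without using Sec.~\ref{secCount}. Set $k=1$, $r=\tan\vartheta$ and $c=\cos\vartheta$. The solution is $a=c$, $f_R=\cosh(\sqrt3\vartheta)$ and $R=8-28\sin^2\vartheta$~\cite{LiuLuWang,ZL2016}, so that
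\begin{equation}
H=-c\sin\vartheta,\quad \epsilon=-c^4,\quad \ell=3\tau c^2\sin\vartheta,\quad
\frac{f_R}{f_{RR}}=-\frac{56c}{3\tau},\quad \tau\equiv\frac{\tanh(\sqrt3\vartheta)}{\sqrt3\sin\vartheta}.
\end{equation}
Here $0<\tau\leq1$, because $\tanh(\sqrt3\vartheta)\leq\sqrt3\tanh\vartheta\leq\sqrt3\sin\vartheta$ for $0\leq\vartheta<\pi/2$. For $\Psi=0$ we have $Q=\int dr\,[(\lambda q)'^2+U(\lambda q)^2]$, where
\begin{align}
U&=M+\tfrac32u^2+\tfrac{15}{4}\cH^2\nonumber\\
&=-\frac{7c^3}{\tau}-7c^4+c^2\sin^2\vartheta\Big[5+25c\tau+18c^2\tau^2+\frac{15}{4}(1-c\tau)^2\Big]
\leq-14c^4+52c^2\sin^2\vartheta .
\end{align}
The trial function $\lambda q=c^8$ then bounds the lowest eigenvalue:
\begin{equation}
\frac{m^2}{k^2}\leq\frac{\int d\vartheta\,\big(116\,c^{16}\sin^2\vartheta-14\,c^{18}\big)}{\int d\vartheta\,c^{14}}=-\frac{305}{48}.
\end{equation}
The growth rate exceeds $2.5k$, so the instability develops in less than the time that light takes to cross the brane.

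\section{Branes with matter and the sign of $f_{RR}$}
\label{secMatter}

By Eq.~\eqref{main}, a brane with a turning point is unstable. We may thus assume that $u\neq0$, so that $\nu=\nu_\perp$. For any smooth, compactly supported $q$ with normal part $s$, Eqs.~\eqref{Gam} and \eqref{step2} give
\begin{equation}
\label{Qq}
Q_\perp[s]=\int dr\,\lambda^2\Big(|Dq|^2+q\cdot Pq-\frac{\Gamma^2}{u^2}\Big).
\end{equation}
To return to the quantities of the higher-order frame, we take $q=(2/\sqrt3)\sigma e_0$. This corresponds to $\delta f_R=f_R\sigma$ and $\delta\phi_i=0$. With $\cD=\sigma'+(\ell-H)\sigma$, Eqs.~\eqref{bgJ}, \eqref{Mdef} and \eqref{W00} yield
\begin{align}
\Gamma&=\frac43\Big[\ell\sigma'-\Big(\ell'-\cH\ell+\frac34v^2\Big)\sigma\Big]=\frac43(\ell\cD+3\epsilon\sigma)+\frac13u^2\sigma,\\
|Dq|^2+q\cdot Pq&=\frac43\Big[\sigma'^2+\Big(\frac{3a^2f_R}{8f_{RR}}+7\epsilon+5H^2-\frac{25}{3}H\ell+\frac{16}{9}\ell^2+\frac{17}{12}v^2\Big)\sigma^2\Big].
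\end{align}
We insert these into Eq.~\eqref{Qq} and subtract the total derivative
\begin{equation}
\frac43\Big[\lambda^2\Big(H-\frac43\ell\Big)\sigma^2\Big]'
=\frac43\lambda^2\Big[\Big(2H-\frac83\ell\Big)\sigma\sigma'+\Big(5\epsilon+4H^2-\frac{17}{3}H\ell+\frac43v^2\Big)\sigma^2\Big].
\end{equation}
Only three terms remain:
\begin{equation}
\label{Qf}
Q_\perp=\int dr\,\lambda^2\Big[\frac43\cD^2-\frac{16}{9u^2}(\ell\cD+3\epsilon\sigma)^2+\frac{a^2f_R}{2f_{RR}}\sigma^2\Big].
\end{equation}
The matter potential has dropped out.

\subsection{A necessary condition for stability}

Take $\sigma=a\rho_L/f_R$, where $\rho_L(r)=\rho(r/L)$ is a smooth cutoff equal to one for $|r|\leq L$. Then $\cD=a\rho_L'/f_R$, and
\begin{equation}
Q_\perp\leq\frac43\int dr\,\frac{a^5\rho_L'^2}{f_R}+\frac12\int dr\,\frac{a^7\rho_L^2}{f_{RR}}-16\int_{-L}^{L}dr\,\frac{a^5\epsilon^2}{f_Ru^2}.
\end{equation}
Since $a^5/f_R$ is integrable and $a^2f_R/f_{RR}$ is bounded, the first term vanishes and the second converges as $L\to\infty$. A stable brane must therefore satisfy
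\begin{equation}
\label{nec}
\int dr\,\frac{a^7}{f_{RR}}\geq32\int dr\,\frac{a^5\epsilon^2}{f_Ru^2}.
\end{equation}
In particular, \emph{every regular brane with $f_{RR}<0$ is unstable}, for any number of scalar fields and any potential. This is a warped counterpart of the Dolgov-Kawasaki instability~\cite{DK,Faraoni}. It does not require $f$ to be close to the Einstein-Hilbert form.

\subsection{A sufficient condition for a kink}

Now let $N=1$ and $\phi'\neq0$. Then $e_0$ is never parallel to $u$, so every $s$ comes from a unique $\sigma$. Using $u^2=\frac43\ell^2+v^2$, we can complete the square in Eq.~\eqref{Qf}:
\begin{equation}
\label{Qk}
Q_\perp=\int dr\,\lambda^2\Big[\frac{4v^2}{3u^2}\Big(\cD-\frac{4\ell\epsilon}{v^2}\sigma\Big)^2+\Big(\frac{a^2f_R}{2f_{RR}}-\frac{16\epsilon^2}{v^2}\Big)\sigma^2\Big].
\end{equation}
In the proper coordinate $\epsilon=a^2\partial_y^2\ln a$. Thus \emph{a regular kink brane is stable if}
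\begin{equation}
\label{suf}
f_{RR}>0\quad\text{and}\quad 32f_{RR}\,\big(\partial_y^2\ln a\big)^2\leq(\partial_y\phi)^2\quad\text{for all }y .
\end{equation}

If the second inequality is strict somewhere, $\cL$ has no normalizable zero mode either. Indeed, for such a mode $Q[\rho_LZ]\to0$ as $L\to\infty$, so each non-negative term in Eqs.~\eqref{squares} and \eqref{Qk} vanishes. The function $\sigma$ that represents $s$ then obeys a homogeneous first-order equation and is zero on an interval, which gives $s=0$. Equation~\eqref{first} with $j=0$ leaves a constant $\Pi$ and $b^2\chi=C-2\Pi\int_{-\infty}^rb^3dr$. If $b^2\chi$ had a nonzero limit at either end, $\lambda^2\Psi^2$ would grow there as $K^2/b$. Hence $C=\Pi=0$ and $Z=0$.

\subsection{The $R+\alpha R^2$ branes}

The two conditions settle the scalar stability of the family $f=R+\alpha R^2$, $a=\cosh^{-n}(ky)$ with $n>0$, found in Ref.~\cite{Bazeia} and studied further in Refs.~\cite{Xu,QNM}. Set $k=1$ and $x=\mathrm{sech}^2y$. Equation~\eqref{bgJ} gives
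\begin{gather}
f_R=1-40\alpha n^2+8\alpha n(5n+2)x,\qquad (\partial_y\phi)^2=c_1x+c_2x^2,\nonumber\\
c_1=n\big[3-8\alpha(5n^2+16n+8)\big],\qquad c_2=8\alpha n(5n+2)(n+6).
\end{gather}
The conditions $(\partial_y\phi)^2>0$ and $\inf f_R>0$ amount to
\begin{equation}
\label{range}
-\frac{3}{32(4n+1)}<\alpha\leq\frac{3}{8(5n^2+16n+8)},\qquad \alpha<\frac{1}{40n^2}.
\end{equation}
In this range $V_\phi=\partial_y^2\phi+4(\partial_y\ln a)\partial_y\phi$ and $V_{\phi\phi}=\partial_yV_\phi/\partial_y\phi$ are bounded, so every solution with $\alpha\neq0$ is a regular brane.

For $\alpha>0$ we have $c_1\geq0$ and
\begin{equation}
(\partial_y\phi)^2-32f_{RR}\big(\partial_y^2\ln a\big)^2=c_1x+8\alpha n(5n^2+24n+12)x^2>0 .
\end{equation}
For $\alpha<0$ we have $f_{RR}<0$. Therefore, \emph{throughout the range \eqref{range}, the brane is stable and has no localized scalar zero mode if $\alpha>0$, and it is unstable if $\alpha<0$}.

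The point $n=1$, $\alpha=3/232$ is the solution of Ref.~\cite{LiuZhongZhaoLi}, for which our result proves the numerical finding of Ref.~\cite{CGL}. The split branes of Refs.~\cite{Bazeia,Xu} need $\alpha<0$ and are all unstable. The instability need not come from the asymptotic vacuum. There $\delta f_R$ has the mass squared $3f_R/(8f_{RR})-R/4=3/(16\alpha)-5n^2/2$. This respects the Breitenlohner-Freedman bound $-4n^2$~\cite{BF} for $\alpha\leq-1/(8n^2)$, which overlaps the range \eqref{range} when $n\geq6$.

\section{On the validity of the curvature gauge}
\label{secGauge}

It remains to explain why the tachyons of Sec.~\ref{secPure} are not seen in Eq.~\eqref{old}. Under $r\to r+\xi^r$ the curvature perturbation changes by $-R'\xi^r$. At an extremum of $R$ it is gauge invariant, so the gauge $\delta R=0$ can be reached only if $\delta R$ already vanishes at every extremum. For such a normalizable mode, Eq.~\eqref{ineq} applies to $\rho_LZ$ with $s=0$, and the limit $L\to\infty$ gives $m^2\geq0$. Thus the factorization argument is correct for the modes that admit the curvature gauge, but no tachyon is among them.

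The two descriptions agree away from the singular points. For $N=0$ we may regard $u=\zeta'$ and $q=\delta\zeta$ as numbers. The normal mode of Ref.~\cite{ZL2017} is then
\begin{equation}
\cG=\theta\Big(A-2H\frac{\delta R}{R'}\Big)=\lambda\Big(\frac{u}{\cH}\Psi-q\Big),\qquad \theta=\frac{\lambda u}{2\cH},
\end{equation}
and the constraint $\cC=0$ gives
\begin{equation}
\cG^2=\lambda^2\big(6\Psi^2+q^2\big)+\Big(\frac{3\lambda^2\Psi^2}{\cH}\Big)' .
\end{equation}
The norms in Eqs.~\eqref{old} and \eqref{new} differ by a total derivative. This term is singular at the zero of $\cH$, and every regular brane has such a zero.

Consider, for example, a symmetric brane whose only extremum of $R$ is at $r=0$. There $u\propto r$ and $\cH\propto r^3$. The tachyon has $q(0)\neq0$, so it is even and survives a $Z_2$ identification. Equation~\eqref{lin} gives $3m^2\Psi(0)=-u'(0)q(0)\neq0$, and hence $\cG\propto r^{-2}$. Demanding that $\cG$ be square integrable discards this mode, although its metric and curvature perturbations \eqref{back} are smooth. The same variable was used in the Einstein frame~\cite{ZL2016}, which is why the agreement between the two frames did not reveal the problem.

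\section{Summary}
\label{secSum}

In this work, we linearized flat $f(R)$ branes with any number of scalar fields in variables that are regular along the whole extra dimension. The quadratic action splits into two squares and a reduced form, and this leads to the exact count $\nu=\nu_0+\nu_\perp$ of the tachyons. Without matter, $\nu$ is the number of extrema of the scalar curvature and is never zero. A stable regular $f(R)$ brane therefore needs matter, and it also needs $f_{RR}>0$. For a single kink the pointwise bound \eqref{suf} guarantees stability, and for the analytic $R+\alpha R^2$ family stability is decided by the sign of $\alpha$.

Our analysis is linear and is restricted to regular branes. It does not cover bent branes or backgrounds on which $f_R$ or $f_{RR}$ vanishes. For a kink that satisfies Eq.~\eqref{nec} but not Eq.~\eqref{suf}, one still has to examine the single operator \eqref{Lperp}. These cases, and the final state of the unstable branes, are left for future work.

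\end{document}
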